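\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Di}{Div}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\BS}{\mathbb S}
\newcommand{\TT}{\mathbb T}
\newcommand{\II}{\mathbb I}
\newcommand{\CA}{\mathcal A}
\newcommand{\CF}{\mathcal F}
\newcommand{\CR}{\mathcal R}
\newcommand{\FS}{\mathfrak S}
\newcommand{\FX}{\mathfrak X}
\newcommand{\FZ}{\mathfrak Z}
\newcommand{\fa}{\mathfrak a}
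\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Compressible flows with free surface]{The exact range of the $\CR$-bounded solution operators for barotropic compressible flows with free surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the linearized compressible Navier--Stokes equations with surface tension in a general uniform domain. X.~Zhang constructed $\CR$-bounded solution operators for large resolvent parameters. We characterize the subsets of a sector on which such operators exist, and show that they do not depend on the Lebesgue exponent. For positive bulk viscosity and $m\ge0$ in the surface operator $m-\Delta_{\Gamma_0}$, the resolvent exists whenever $\Re\la>-c\min\{|\la|,|\la|^4\}$ and $\la\notin(-\infty,0]$. The power $4$ is optimal, and maximal $L_p$-$L_q$ regularity with weight $e^{-\gamma t}$ holds exactly for $\gamma>0$. For $q>N/2$ the free surface need only be of class $W^{3-1/q}_q$, and this regularity is necessary.
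\end{abstract}
\maketitle

\section{Introduction}
\subsection{Model}
Let $\Omega\subset\R^N$, $N\ge2$, be a domain, possibly unbounded, whose boundary consists of a free part $\Gamma_0$ and a rigid part $\Gamma_1$. We consider the problem
\begin{equation}\label{eq:evol}
\left\{\begin{aligned}
&\pa_t\eta+\gamma_1\di u=d&&\text{in }\Omega\times\R_+,\\
&\gamma_1\pa_tu-\Di(\BS(u)-\gamma_2\eta\II)=F&&\text{in }\Omega\times\R_+,\\
&(\BS(u)-\gamma_2\eta\II)n+\sigma(m-\Delta_{\Gamma_0})h\,n=G&&\text{on }\Gamma_0\times\R_+,\\
&\pa_th-u\cdot n=K&&\text{on }\Gamma_0\times\R_+,\\
&u=0&&\text{on }\Gamma_1\times\R_+,\\
&(\eta,u,h)|_{t=0}=(\eta_0,u_0,h_0).
\end{aligned}\right.
\end{equation}
Here $\BS(u)=\mu\DD(u)+(\nu-\mu)\di u\,\II$ with $\DD(u)=\nabla u+(\nabla u)^\top$, $n$ is the outer unit normal, and $\Delta_{\Gamma_0}$ is the Laplace--Beltrami operator. The constants $\mu,\nu,\sigma$ are positive, and $\gamma_1,\gamma_2,m$ are real functions of $x$. We put
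\[
\gamma_3:=\gamma_1\gamma_2,\qquad \nu_b:=\nu-\tfrac{N-2}{N}\mu .
\]
The bulk viscosity $\nu_b$ is nonnegative for physical fluids.

System \eqref{eq:evol} is the linear model for a viscous barotropic gas bounded by a capillary surface. The nonlinear problem was studied in the $L_2$ setting by Solonnikov and Tani \cite{ST} and by Zaj\k{a}czkowski \cite{Za}. The $L_p$-$L_q$ theory in general domains is due to Enomoto and Shibata \cite{ES} for $\Gamma_0=\emptyset$, and was developed in \cite{GS,EBS} for $\sigma=0$. For $\sigma>0$, Zhang \cite[Theorem 2.4]{Z} constructed $\CR$-bounded solution operators of the resolvent problem under three restrictions:
\begin{itemize}
\item the resolvent parameter $\la$ is sufficiently large;
\item $m$ is a constant, not smaller than a positive number depending on $\Gamma_0$;
\item $\Gamma_0$ and $\Gamma_1$ are uniformly $W^{3-1/r}_r$ and $W^{2-1/r}_r$, with $r>N$ and $r\ge\max\{q,q/(q-1)\}$.
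\end{itemize}
He deduced maximal regularity with a weight $e^{-\gamma t}$ for some large $\gamma$. Related results for incompressible and Korteweg fluids are in \cite{Sh,MM}. As far as we know, parameters $\la$ of moderate size have been treated in $L_q$ only for special classes of domains. Examples are bounded domains \cite{ES,DT} and exterior domains \cite{KS,SZ}, both without surface tension, where compactness of the boundary is available.

We remove the first two restrictions in every uniform domain, and relax the third to $r\ge q$, $r>N/2$ on the free surface. Theorem \ref{thm:main} characterizes the sets of parameters on which Zhang's conclusion holds, in terms of one exceptional set that is independent of $q$. Theorem \ref{thm:loc} locates this set. Theorem \ref{thm:nec} shows that the regularity required of $\Gamma_0$ is necessary for $q>N/2$. Theorem \ref{thm:max} gives the exact range of weights for maximal regularity.

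We take the flat model problems from \cite{Z,EBS}. The localization for large $\la$ follows the scheme of \cite{ES,Z}, with the boundary treated in the spirit of the multiplier theory of Maz'ya and Shaposhnikova \cite{MS}. Our parametrix is two-sided, so no dual problem in $\Omega$ is needed. For the other values of $\la$ we localize a second time, on a very large scale, and then use an energy estimate. The use of slowly varying cut-off functions goes back to Sj\"ostrand \cite{Sj}; see also \cite{SS}, and \cite{HV} for the $q$-independence of the spectra of Schr\"odinger operators. The variational description of the growth rate is modelled on Guo and Tice \cite{GT}.

Section 2 states the results and derives the semigroup and maximal regularity theorems. Sections 3, 4 and 5 treat the half space, the bent half space and the general domain. Section 6 locates the exceptional set, and Section 7 proves the optimality statements.

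\subsection{Notations and functional spaces}
For $0<\ep<\pi/2$ and $\la_0>0$ let
\[
\Sigma_\ep=\{\la\ne0:|\arg\la|\le\pi-\ep\},\quad \Sigma_{\ep,\la_0}=\{\la\in\Sigma_\ep:|\la|\ge\la_0\},\quad \Sigma=\C\setminus(-\infty,0].
\]
We write $H^k_q$ for Sobolev spaces and $B_R(x)$ for open balls. For $k=1,2,3$, the space $W^{k-1/q}_q(\Gamma_0)$ consists of the traces of $H^k_q(\Omega)$, with the quotient norm.

\begin{defi}\label{def:dom}
Let $\pa\Omega$ be the union of disjoint closed sets $\Gamma_0,\Gamma_1$, either of which may be empty. We call $\Gamma_i$ uniformly $W^a_t$ if there are $\alpha,\beta,M_0>0$ with the following property. Each $x_0\in\Gamma_i$ is the origin of Cartesian coordinates $(y',y_N)$ in which, for some $\phi$ with $\phi(0)=0$ and $\|\phi\|_{W^a_t(|y'|<\alpha)}\le M_0$, the parts of $\Omega$ and of $\pa\Omega$ in $\{|y'|<\alpha,\ |y_N-\phi(y')|<\beta\}$ are given by $y_N>\phi(y')$ and $y_N=\phi(y')$.
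\end{defi}

Throughout the paper we assume the following.
\begin{itemize}
\item[(A)] $\Gamma_0$ is uniformly $W^{3-1/r}_r$ and $\Gamma_1$ is uniformly $W^{2-1/s}_s$, where $N/2<r<\infty$ and $N<s<\infty$. Moreover $\sup_x\|(\gamma_1,\gamma_2,m)\|_{H^1_s(\Omega\cap B_1(x))}<\infty$, $\inf\gamma_1>0$, and $\gamma_2>0$ on $\overline\Omega$.
\end{itemize}
An exponent $q$ is \emph{admissible} if $1<q\le\min\{r,s\}$. The conditions $r>N/2$ and $s>N$ are exactly those under which the two boundary classes embed into $C^1$. For admissible $q$, the trace spaces agree with those defined by charts (Lemma \ref{lem:chart}). We extend $\gamma_1,\gamma_2,m$ to $\R^N$ with uniformly local $H^1_s$ bounds. They are then bounded and uniformly H\"older continuous.

Fix real functions $\chi\in C_0^\infty(B_N(0))$ and $\wt\chi\in C_0^\infty(B_{2N}(0))$ with $\sum_{j\in\mathbb Z^N}\chi(x-j)^2=1$ and $\wt\chi=1$ on $B_N(0)$. Put $\chi_j^R(x)=\chi(x/R-j)$ and $\wt\chi_j^R(x)=\wt\chi(x/R-j)$. Let $Z$ be a product of the above spaces with exponent $q$. For $1\le p\le\infty$, let $\ell_pZ$ be the Banach space of functions $U$ that are locally in $Z$ and satisfy
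\[
\|U\|_{\ell_pZ}:=\big\|(\|\chi^1_jU\|_Z)_j\big\|_{\ell_p}<\infty .
\]
By finite overlap, any other scale $R$ gives an equivalent norm, and $\ell_qZ=Z$. Local H\"older and Sobolev inequalities carry over to these spaces. The sign $\ell_pZ$ is used in the same way when $Z$ includes the condition $u|_{\Gamma_1}=0$.

\section{Main results}
\subsection{Reduced resolvent problem}
The resolvent problem of \eqref{eq:evol} is
\begin{equation}\label{eq:res}
\left\{\begin{aligned}
&\la\eta+\gamma_1\di u=d,\qquad \gamma_1\la u-\Di(\BS(u)-\gamma_2\eta\II)=F&&\text{in }\Omega,\\
&(\BS(u)-\gamma_2\eta\II)n+\sigma(m-\Delta_{\Gamma_0})h\,n=G,\qquad \la h-u\cdot n=K&&\text{on }\Gamma_0,\\
&u=0&&\text{on }\Gamma_1.
\end{aligned}\right.
\end{equation}
We use the spaces
\begin{gather*}
E_q=\{u\in H^2_q(\Omega)^N:u|_{\Gamma_1}=0\}\times W^{3-1/q}_q(\Gamma_0),\qquad \FZ_q=H^1_q(\Omega)\times E_q,\\
X_q=H^1_q(\Omega)\times L_q(\Omega)^N\times H^1_q(\Omega)^N\times W^{2-1/q}_q(\Gamma_0),\\
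\mathcal X_q=H^1_q(\Omega)\times L_q(\Omega)^N\times L_q(\Omega)^N\times H^1_q(\Omega)^N\times W^{2-1/q}_q(\Gamma_0).
\end{gather*}

For a finite tuple $x=(x_i)$ in a Banach space $X$, we write $\|x\|_X:=\|\sum_ir_ix_i\|_{L_q((0,1);X)}$, where the $r_i$ are the Rademacher functions. A family $\mathcal T\subset\mathcal L(X;Y)$ is \emph{$\CR$-bounded} if $\|(T_ix_i)\|_Y\le C\|(x_i)\|_X$ for all finite choices of $T_i\in\mathcal T$ and $x_i\in X$. Operators and tuples of scalars act on tuples componentwise. We use the following facts; see \cite[Section 3]{DHP}.

\begin{rema}\label{rem:R}
(1) An inequality $\|Tx\|\le a\|T_1x\|+b\|T_2x\|$ between fixed linear operators extends to tuples, by Minkowski's inequality. Inequalities between sums of $q$-th powers of such norms extend by Fubini's theorem.

(2) For scalars, $\|(a_ix_i)\|_X\le2\max|a_i|\,\|(x_i)\|_X$.

(3) The closed absolutely convex hull of an $\CR$-bounded family is $\CR$-bounded. A holomorphic family is $\CR$-bounded on compact sets.
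\end{rema}

\begin{defi}\label{def:R}
A set $\Lambda\subset\Sigma_\ep$ has property $(\CR_q)$ if there are operator families $\mathcal P,\mathcal U,\mathcal H$, holomorphic near $\Lambda$, with the following properties. For $\la\in\Lambda$ and $(d,F,G,K)\in X_q$,
\[
(\eta,u,h)=(\mathcal P(\la),\mathcal U(\la),\mathcal H(\la))(d,F,\la^{1/2}G,G,K)
\]
is the unique solution of \eqref{eq:res} in $\FZ_q$. Moreover, with $\tau=\Im\la$, $\ell,j'=0,1$ and $j=0,1,2$, the families
\[
(\tau\pa_\tau)^\ell(\la\mathcal P(\la)),\qquad(\tau\pa_\tau)^\ell(\la^{j/2}\mathcal U(\la)),\qquad(\tau\pa_\tau)^\ell(\la^{j'}\mathcal H(\la))\qquad(\la\in\Lambda)
\]
are $\CR$-bounded from $\mathcal X_q$ to $H^1_q(\Omega)$, $H^{2-j}_q(\Omega)^N$ and $W^{3-j'-1/q}_q(\Gamma_0)$, respectively.
\end{defi}

The conclusion of \cite[Theorem 2.4]{Z} is that $\Sigma_{\ep,\la_0}$ has property $(\CR_q)$ for large $\la_0$. Let $\FS_q$ consist of $0$ and of those $\la\in\Sigma$ for which \eqref{eq:res} fails to have a unique solution in $\FZ_q$ for some data in $X_q$.

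\begin{theo}\label{thm:main}
Assume {\rm(A)}. Let $q$ be admissible and $0<\ep<\pi/2$.
\begin{enumerate}
\item The set $\FS:=\FS_q$ does not depend on $q$, and $\FS\cap\overline{\Sigma_\ep}$ is compact.
\item Every $\Lambda\subset\Sigma_\ep$ with $\overline\Lambda\cap\FS=\emptyset$ has property $(\CR_q)$.
\item If $\Gamma_0\neq\emptyset$ or $\Omega$ is unbounded, then no other subset of $\Sigma_\ep$ has property $(\CR_q)$.
\end{enumerate}
\end{theo}

To locate $\FS$, write $v_n=v\cdot n$ and let $V=\{v\in H^1_2(\Omega)^N:v|_{\Gamma_1}=0,\ v_n\in H^1_2(\Gamma_0)\}$. On $V$ define
\begin{align*}
\fa(u,v)&=\int_\Omega\Big(\frac\mu2\DD(u):\DD(\bar v)+(\nu-\mu)\di u\,\di\bar v\Big),\\
\fb(u,v)&=\int_\Omega\gamma_3\di u\,\di\bar v+\sigma\int_{\Gamma_0}\big(\nabla_{\Gamma_0}u_n\cdot\nabla_{\Gamma_0}\bar v_n+m\,u_n\bar v_n\big),\\
\fp_\la(u,v)&=\la^2\int_\Omega\gamma_1u\cdot\bar v+\la\,\fa(u,v)+\fb(u,v).
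\end{align*}
We abbreviate $\fa(v)=\fa(v,v)$, and likewise for the other forms. Set
\[
\omega_*:=\sup\big(\{0\}\cup\{t>0:\fp_t(v)<0\text{ for some }v\in V\}\big).
\]

\begin{theo}\label{thm:loc}
Assume {\rm(A)}.
\begin{enumerate}
\item The number $\omega_*$ is finite and belongs to $\FS$.
\item If $\nu_b\ge0$, then $\FS\cap\{\Re\la>0\}\subset(0,\omega_*]$. In this case $\omega_*=0$ if and only if $\fb\ge0$ on $V$. In particular $\omega_*=0$ when $m\ge0$.
\item If $\nu_b>0$, then there is $c>0$ such that
\[
\FS\subset[0,\omega_*]\cup\big\{\la:\Re\la\le-c\min\{|\la|,|\la|^4\}\big\}.
\]
\end{enumerate}
\end{theo}

Since $\Re\la\ge-|\la|\cos\ep$ on $\Sigma_\ep$, the two theorems give the following.

\begin{coro}
Let $\nu_b>0$ and $m\ge0$. For every $\la_0>0$ and every admissible $q$, the set $\Sigma_{\ep,\la_0}$ has property $(\CR_q)$ whenever $0<\cos\ep<c\min\{1,\la_0^3\}$.
\end{coro}

Subsection \ref{ss:ex} shows that the power $4$ and the two conditions on $\nu_b$ cannot be improved. The next result shows that the bounds on $q$ are needed.

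\begin{theo}\label{thm:nec}
Assume {\rm(A)}, and let $\min\{r,s\}<q<\infty$ and $\la\in\Sigma\setminus\FS$. Suppose that \eqref{eq:res} has a solution in $\FZ_q$ whenever the data are restrictions of $C_0^\infty(\R^N)$ functions. Then $\Gamma_0$ is locally of class $W^{3-1/q}_q$. If $r>N$, then also $\Gamma_1$ is locally of class $W^{2-1/q}_q$, and $\gamma_1,\gamma_2\in H^1_{q,\mathrm{loc}}(\overline\Omega)$.
\end{theo}

\begin{rema}
Consider a bounded drop ($\Gamma_1=\emptyset$) with constant coefficients that satisfies (A), and let $q>N/2$. Then Zhang's conclusion holds if and only if $\Gamma_0$ is of class $W^{3-1/q}_q$. For $q\le N/2$ we do not claim that (A) is necessary. We also do not study the negative real axis, which meets no sector $\Sigma_\ep$, or the rate at which the $\CR$-bounds grow as $\la\to0$.
\end{rema}

As in \cite{Z}, we eliminate $\eta$ and introduce a second parameter $\zeta$. Put $\TT_\zeta(u)=\BS(u)+\zeta\gamma_3\di u\,\II$. For $U=(u,h)$ let
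\[
L_{\la,\zeta}U=\big(\la\gamma_1u-\Di\TT_\zeta(u),\ \ \TT_\zeta(u)n+\sigma(m-\Delta_{\Gamma_0})h\,n,\ \ \la h-u\cdot n\big),\qquad L_\la:=L_{\la,1/\la}.
\]
We shall see in Subsection \ref{ss:aux} that $L_{\la,\zeta}$ is bounded from $E_q$ to
\[
Y_q:=L_q(\Omega)^N\times W^{1-1/q}_q(\Gamma_0)^N\times W^{2-1/q}_q(\Gamma_0),
\]
that $\gamma_1^{\pm1},\gamma_2$ are multipliers of $H^1_q(\Omega)$, and that $n|_{\Gamma_0}$ extends to a multiplier of $H^k_q(\Omega)$, $k\le2$, which vanishes on $\Gamma_1$. For $\la\neq0$, problem \eqref{eq:res} is equivalent to
\begin{equation}\label{eq:red}
\eta=\la^{-1}(d-\gamma_1\di u),\qquad L_\la U=\big(F-\la^{-1}\nabla(\gamma_2d),\ (G+\la^{-1}\gamma_2d\,n)|_{\Gamma_0},\ K\big).
\end{equation}
Hence $\la\in\Sigma$ lies outside $\FS_q$ exactly when $L_\la:E_q\to Y_q$ is bijective.

For $\la_1\ge1$ we consider two kinds of parameters:
\begin{itemize}
\item[(I)] $\ep$ is fixed, $\la$ is a finite tuple in $\Sigma_{\ep,\la_1}$, and $\zeta=1/\la$ componentwise;
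\item[(II)] $\zeta\in\Sigma$ is fixed, and $\la\ge\la_1$ is a real number.
\end{itemize}
For tuples $U=(u,h)$ in $E_q$ and $\CF=(f,g,k)$ in $Y_q$, of the same length as $\la$, put
\begin{align*}
\|U\|_{E,\la}&=\sum_{j=0}^2\|\la^{j/2}u\|_{H^{2-j}_q}+\|h\|_{W^{3-1/q}_q}+\|\la h\|_{W^{2-1/q}_q},\\
\|\CF\|_{Y,\la}&=\|f\|_{L_q}+\inf_{G|_{\Gamma_0}=g}\big(\|G\|_{H^1_q}+\|\la^{1/2}G\|_{L_q}\big)+\|k\|_{W^{2-1/q}_q}.
\end{align*}
Constants never depend on the length of a tuple. The next two theorems are proved in Section 5.

\begin{theo}\label{thm:large}
Let $q$ be admissible. In each of the cases {\rm(I)} and {\rm(II)} there are $\la_1$ and $C$ such that $L_{\la,\zeta}:E_q\to Y_q$ is bijective and $\|U\|_{E,\la}\le C\|L_{\la,\zeta}U\|_{Y,\la}$.
\end{theo}

\begin{theo}\label{thm:ind}
Let $\la\in\Sigma$. If $L_\la:\ell_pE_q\to\ell_pY_q$ is bijective for one $p\in[1,\infty]$ and one admissible $q$, then it is bijective for all such $p$ and $q$.
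\end{theo}

The obstruction at $\la=0$ is the conservation of mass.

\begin{lemm}\label{lem:div}
There is no constant $C$ such that every $\varphi\in H^1_q(\Omega)$ equals $\di u$ for some $u\in H^1_q(\Omega)^N$ with $u\cdot n=0$ on $\pa\Omega$ and $\|u\|_{L_q}\le C\|\varphi\|_{H^1_q}$.
\end{lemm}
\begin{proof}
Take $\varphi=\exp(-\delta\sqrt{1+|x|^2})$ with $0<\delta<1$, so that $|\nabla\varphi|\le\delta\varphi$. Such a constant would give
$\|\varphi\|_{L_q}^q=-\int_\Omega u\cdot\nabla(\varphi^{q-1})\le C'\delta\|\varphi\|_{L_q}^q$. This is false for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) The independence of $q$ follows from Theorem \ref{thm:ind} with $p=q$. The set $\Sigma\setminus\FS$ is open because $L_\la$ is holomorphic in $\la$. By Theorem \ref{thm:large} it contains $\Sigma_{\ep,\la_1}$.

(2) Let $\mathcal E$ be an extension operator from $\Omega$ to $\R^N$, bounded in $L_q$ and in $H^1_q$. Set
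\[
\mathcal Q(\la)(G',G)=(\la+1-\Delta)^{-1}\big(\la^{1/2}\mathcal EG'+(1-\Delta)\mathcal EG\big)\big|_\Omega .
\]
Then $\mathcal Q(\la)(\la^{1/2}G,G)=G$. The families $\la^{j/2}(\la+1-\Delta)^{-1}$, $j=0,1,2$, are $\CR$-bounded on $\Sigma_\ep$ from $L_q(\R^N)$ to $H^{2-j}_q(\R^N)$ \cite[Section 5]{DHP}, and they commute with derivatives. So $\mathcal Q(\la)$ and $\la^{1/2}\mathcal Q(\la)$ are $\CR$-bounded from $L_q\times H^1_q$ to $H^1_q$ and $L_q$, respectively.

For $\la\in\Sigma\setminus\FS$, define $(\mathcal P,\mathcal U,\mathcal H)(\la)(d,F,G',G,K)$ by \eqref{eq:red}, with $G$ replaced by $\mathcal Q(\la)(G',G)$. Let $M(\la)$ be one of the holomorphic families $\la\mathcal P$, $\la^{j/2}\mathcal U$, $\la^{j'}\mathcal H$. By Theorem \ref{thm:large}, $M$ is $\CR$-bounded on $\Sigma_{\ep/2,\la_1}$ for some $\la_1$. Cauchy's formula on circles of radius $c_\ep|\la|$ and Remark \ref{rem:R}(3) show that $\tau\pa_\tau M=i\tau M'$ is $\CR$-bounded on $\Sigma_{\ep,2\la_1}$. The rest of $\Lambda$ lies in a compact subset of $\Sigma\setminus\FS$, where Remark \ref{rem:R}(3) applies to $M$ and $M'$.

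(3) Suppose that $\Lambda$ has property $(\CR_q)$, and let $\Lambda\ni\la_k\to\la$. If $\la\neq0$, the operators $L_{\la_k}^{-1}$ are uniformly bounded, so $L_\la$ is bijective. It remains to exclude $\la=0$.

Given $\varphi\in H^1_q(\Omega)$, solve \eqref{eq:res} at $\la_k\to0$ with data $(\gamma_1\varphi,0,0,0)$. Then $(\la_k\eta_k,u_k,h_k)$ is bounded in $\FZ_q$ by $C\|\varphi\|_{H^1_q}$, and a subsequence converges weakly to some $(\xi,u,h)$. Multiply the momentum equation and the stress condition by $\la_k$ and pass to the limit. This gives $\nabla(\gamma_2\xi)=0$ in $\Omega$ and $\gamma_2\xi=0$ on $\Gamma_0$. An unbounded uniform domain has infinite measure, so under either hypothesis $\xi=0$. Thus $\di u=\varphi$ and $u\cdot n=0$ on $\pa\Omega$, which contradicts Lemma \ref{lem:div}.
\end{proof}

\subsection{Generation of analytic semigroup}
In $\FX_q=H^1_q(\Omega)\times L_q(\Omega)^N\times W^{2-1/q}_q(\Gamma_0)$ consider
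\[
\CA_q(\eta,u,h)=\big(-\gamma_1\di u,\ \gamma_1^{-1}\Di(\BS(u)-\gamma_2\eta\II),\ u\cdot n\big).
\]
Its domain consists of the elements of $\FZ_q$ that satisfy the stress condition with $G=0$. Let $\omega:=\max\{\Re\la:\la\in\FS\}\ge0$. By Theorem \ref{thm:loc}, $\omega=\omega_*$ if $\nu_b\ge0$, and $\omega=0$ if in addition $m\ge0$.

\begin{theo}\label{thm:sg}
For every admissible $q$, the operator $\CA_q$ generates an analytic $C_0$ semigroup $T(t)$. The part of its spectrum outside $(-\infty,0)$ is $\FS$, and the growth bound of $T(t)$ is $\omega$.
\end{theo}
\begin{proof}
Theorem \ref{thm:main} gives $\Sigma\setminus\FS\subset\rho(\CA_q)$ and a bound for $\la(\la-\CA_q)^{-1}$ on $\Sigma_{\ep,\la_1}$. Since $\FX_q$ is reflexive, $\CA_q$ is densely defined and generates an analytic semigroup.

Conversely, let $\la\in\Sigma\cap\rho(\CA_q)$. The stress condition in \eqref{eq:res} does not contain $\la$. So we can remove $G$ by subtracting a solution for a large parameter, and therefore $\la\notin\FS$. If $0$ were in $\rho(\CA_q)$, the data $(\gamma_1\varphi,0,0)$ would contradict Lemma \ref{lem:div}. Finally, the growth bound of an analytic semigroup equals its spectral bound \cite[Section IV.3]{EN}.
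\end{proof}

\subsection{Maximal $L_p$-$L_q$ regularity}
Let $1<p<\infty$ and $\gamma\in\R$. Consider data that vanish for $t<0$ and satisfy
\[
e^{-\gamma t}(d,F,K)\in L_p(\R;\FX_q),\qquad e^{-\gamma t}G\in L_p(\R;H^1_q(\Omega)^N)\cap H^{1/2}_p(\R;L_q(\Omega)^N).
\]
We say that \eqref{eq:evol} has \emph{maximal regularity with weight $\gamma$} if, for all such data and zero initial values, it has a unique solution with
\[
e^{-\gamma t}(\eta,u,h)\in H^1_p(\R_+;\FX_q)\cap L_p(\R_+;\FZ_q),
\]
and this solution is bounded by the norms of the data.

\begin{theo}\label{thm:max}
Let $1<p<\infty$ and let $q$ be admissible. Problem \eqref{eq:evol} has maximal regularity with weight $\gamma$ if and only if $\gamma>\omega$. For $\nu_b\ge0$ and $m\ge0$, this condition is $\gamma>0$.
\end{theo}
\begin{proof}
Let $\gamma>\omega$. Then $\{\Re\la\ge\gamma\}$ has property $(\CR_q)$. Weis' theorem \cite{W} states that an operator-valued symbol $M$ between UMD spaces is an $L_p$ Fourier multiplier if $M(\tau)$ and $\tau M'(\tau)$ are $\CR$-bounded. We apply it on the line $\Re\la=\gamma$ to the Laplace transform of \eqref{eq:evol}. This gives a solution on $\R$ with the required estimate.

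The symbols, and also $\la^{1/2}$, are holomorphic and polynomially bounded for $\Re\la\ge\gamma$. Hence the solution vanishes for $t<0$: for data in $C_0^\infty(\R_+)$ one shifts the line of integration to the right, and the general case follows by density. Uniqueness follows from Theorem \ref{thm:sg}.

Conversely, assume maximal regularity with weight $\gamma$. For $W$ in the domain of $\CA_q$, the function $Z(t)=\min\{t,1\}T(t)W$ solves $Z'-\CA_qZ=\mathbf 1_{(0,1)}T(t)W$ with $Z(0)=0$. Therefore
\[
\int_1^\infty\|e^{-\gamma t}T(t)W\|_{\FX_q}^p\,dt\le C\|W\|_{\FX_q}^p .
\]
Choose $\la\in\FS$ with $\Re\la=\omega$. It is a boundary point of the spectrum, so there are unit vectors $W_k$ with $(\la-\CA_q)W_k\to0$. Then $\|T(t)W_k\|\to e^{\omega t}$ for each $t$. Fatou's lemma gives $\int_1^\infty e^{p(\omega-\gamma)t}dt<\infty$, that is, $\gamma>\omega$.
\end{proof}

\section{Generalized model problem in the half space}
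Let $\R^N_0=\pa\R^N_+$. In this section $m=1$, the coefficients $\gamma_1\in[\rho_1,\rho_2]$ and $\gamma_3\in(0,\rho_3]$ are constant, with $\rho_1>0$, and $(\Omega,\Gamma_0,\Gamma_1)$ is one of
\[
(\R^N_+,\R^N_0,\emptyset),\qquad(\R^N_+,\emptyset,\R^N_0),\qquad(\R^N,\emptyset,\emptyset).
\]
When $\Gamma_0=\emptyset$, the unknown $h$ and the boundary data are omitted. We use the following known result.

\begin{prop}\label{prop:known}
Let $1<q<\infty$, and let $(\la,\zeta)$ range over the single parameters of case {\rm(I)} or {\rm(II)}, with $\la_1$ large. There are operators $\CA_0(\la),\mathcal H_0(\la)$ on $L_q(\Omega)^{2N}\times H^1_q(\Omega)^N\times H^2_q(\Omega)$ such that $(u,H)=(\CA_0,\mathcal H_0)(\la)(f,\la^{1/2}G,G,K)$ satisfies
\[
L_{\la,\zeta}(u,H|_{\Gamma_0})=(f,G|_{\Gamma_0},K|_{\Gamma_0}).
\]
The families $\la^{j/2}\CA_0(\la)$, $j=0,1,2$, and $\la^{j'}\mathcal H_0(\la)$, $j'=0,1$, are $\CR$-bounded into $H^{2-j}_q(\Omega)^N$ and $H^{3-j'}_q(\Omega)$. The bounds and $\la_1$ depend on $\gamma_1,\gamma_3$ only through $\rho_1,\rho_2,\rho_3$.
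\end{prop}

For the free surface this is \cite[Theorem 3.1]{Z}. Our case (I) is contained in case (C1) there, and our case (II) in (C2) and (C3). The other two problems are treated in \cite{ES,EBS}; see \cite[Theorems 4.2 and 4.3]{Z}. They are also instances of the parameter-elliptic theory in \cite[Sections 5--7]{DHP}. Indeed, (I) is a small perturbation of the Lam\'e system, and in (II) the system is strongly elliptic after multiplication by $e^{-i(\arg\zeta)/2}$.

\begin{coro}\label{cor:flat}
Theorem \ref{thm:large} holds for these three problems and all $1<q<\infty$, uniformly in $\gamma_1$ and $\gamma_3$.
\end{coro}
\begin{proof}
Take $\la_1$ large enough for both $q$ and $q'=q/(q-1)$. Let $(u,h)\in E_q$ satisfy $L_{\la,\zeta}(u,h)=0$. For $f\in C_0^\infty(\Omega)^N$, solve $L_{\la,\zeta}(v,\theta)=(f,0,0)$ in $E_{q'}$. The expression
\[
\la\int_\Omega\gamma_1u\cdot v+\int_\Omega\TT_\zeta(u):\nabla v+\sigma\la\int_{\Gamma_0}(h\theta+\nabla'h\cdot\nabla'\theta)
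\]
is symmetric in $(u,h)$ and $(v,\theta)$. By Green's formula it equals both $0$ and $\int_\Omega u\cdot f$. So $u=0$, and then $h=0$. The estimate now follows from Proposition \ref{prop:known}, on extending $k$ linearly and taking the infimum over $G$.
\end{proof}

\section{Generalized model problem in the bent half space}
In Sections 4 and 5 the exponent $q$ is admissible.

\subsection{Products and charts}
\begin{lemm}\label{lem:prod}
Let the underlying domain be $\R^N$ or $\R^N_+$. Suppose that $\|b\|_{H^2_r}\le M$ and $k\in\{1,2\}$, or that $\|b\|_{H^1_s}\le M$ and $k=1$. If $\|b\|_{L_\infty}\le\delta$ with $\delta>0$, then
\[
\|bf\|_{H^k_q}\le C\delta\|f\|_{H^k_q}+C_{\delta,M}\|f\|_{H^{k-1}_q},
\]
where $C$ is independent of $\delta$ and $M$. In particular $b$ is a multiplier of $H^k_q$.
\end{lemm}
\begin{proof}
Let $t\ge q$, and let $l\in\{1,2\}$ satisfy $\kappa:=N/(lt)<1$. The H\"older and Gagliardo--Nirenberg inequalities give
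\[
\|af\|_{L_q}\le C\|a\|_{L_t}\|f\|_{H^l_q}^\kappa\|f\|_{L_q}^{1-\kappa}\le\delta\|f\|_{H^l_q}+C(\delta,\|a\|_{L_t})\|f\|_{L_q}.
\]
Since $r>N/2$, we have $H^1_r\subset L_{2r}$. Apply the inequality to the terms of the Leibniz formula, with $(a,t,l)$ equal to $(\nabla b,2r,1)$, $(\nabla^2b,r,2)$ or $(\nabla b,s,1)$.
\end{proof}

Fix $\vartheta\in C_0^\infty(B_2(0))$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $B_1(0)$.

\begin{lemm}\label{lem:chart}
For each small $\delta>0$ there are $\varrho,M>0$ with the following property. For every $x_0\in\Gamma_i$ there is a $C^1$ diffeomorphism $\Phi(y)=x_0+Oy+\Psi(y)$ of $\R^N$, with $O$ orthogonal, such that
\begin{gather*}
\Omega\cap B_\varrho(x_0)=\Phi(\R^N_+)\cap B_\varrho(x_0),\qquad \pa\Omega\cap B_\varrho(x_0)\subset\Gamma_i,\qquad\supp\Psi\subset B_1(0),\\
\|\nabla\Psi\|_{L_\infty}\le\delta,\qquad\|\Psi\|_{H^3_r}\le M\ \text{ if }i=0,\qquad\|\Psi\|_{H^2_s}\le M\ \text{ if }i=1.
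\end{gather*}
Composition with $\Phi$ is an isomorphism from $H^k_q(\Phi(\R^N_+))$ onto $H^k_q(\R^N_+)$ for $0\le k\le3-i$, uniformly in $x_0$.
\end{lemm}
\begin{proof}
Use the coordinates of Definition \ref{def:dom}. By the trace theorem there is $\wt\phi$, bounded in $H^3_r(\R^N)$ if $i=0$ and in $H^2_s(\R^N)$ if $i=1$, with $\wt\phi(y',0)=\phi(y')$ and $\pa_N\wt\phi(y',0)=0$ for $|y'|<\alpha$. It is bounded in $C^{1,a}$ for some $a>0$. Put $\Phi_0(y)=(y',y_N+\wt\phi(y))$. In a ball of uniform size around $0$, we have $\Phi_0(y)\in\Omega$ if and only if $y_N>0$.

Write the Jacobian matrix of $\Phi_0$ at $0$ as $OT$, where $O$ is orthogonal and $T$ is upper triangular with positive diagonal. The matrices $T^{\pm1}$ are uniformly bounded and preserve $\R^N_+$. The function $\psi(y)=\Phi_0(T^{-1}y)-Oy$ vanishes at $0$ together with its gradient. So $\Psi(y)=\vartheta(y/(2\varrho))\psi(y)$ satisfies $\|\nabla\Psi\|_{L_\infty}\le C\varrho^a$. For small $\varrho$, the map $\Phi$ is a diffeomorphism and $\Phi(B_{2\varrho}(0))\supset B_\varrho(x_0)$. This gives the listed properties.

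By the chain rule and $H^1_r\subset L_{2r}$, a smooth function of $\nabla\Psi$ that vanishes at $0$ is bounded in $H^2_r$ if $i=0$, and in $H^1_s$ if $i=1$. By Lemma \ref{lem:prod}, $(\nabla\Phi)^{\pm1}$ are therefore multipliers of $H^k_q$ for $k\le2-i$. The last assertion follows from the chain rule by induction on $k$.
\end{proof}

\subsection{The local problems}
Shrink $\varrho$ so that $\gamma_1$ and $\gamma_3$ oscillate by at most $\delta$ on balls of radius $2\varrho$. For $x_0\in\Gamma_i$ let $\Omega^{x_0}=\Phi(\R^N_+)$, with the boundary condition of $\Gamma_i$. For $x_0\in\Omega$ let $\Omega^{x_0}=\R^N$ and $\Phi(y)=x_0+y$. With $\vartheta_0(x)=\vartheta((x-x_0)/\varrho)$, let $L^{x_0}$ be the operator $L_{\la,\zeta}$ on $\Omega^{x_0}$ whose coefficients are
\[
\gamma_a(x_0)+\vartheta_0\,(\gamma_a-\gamma_a(x_0))\quad(a=1,3),\qquad \vartheta_0m .
\]
It agrees with $L_{\la,\zeta}$ on $\Omega\cap B_\varrho(x_0)$, including the boundary conditions if $x_0\in\pa\Omega$. We measure lower order terms by
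\[
[U]_\la=\|u\|_{H^1_q}+\|\la^{1/2}u\|_{L_q}+\|\la^{1/2}h\|_{W^{2-1/q}_q}.
\]
Remark \ref{rem:R}(2) gives
\begin{equation}\label{eq:low}
\|h\|_{W^{2-1/q}_q}\le2[U]_\la,\qquad[U]_\la\le2\la_1^{-1/2}\|U\|_{E,\la}.
\end{equation}

\begin{prop}\label{prop:bent}
If $\delta$ is small enough, Theorem \ref{thm:large} holds for $L^{x_0}$, uniformly in $x_0\in\overline\Omega$. Moreover, for smooth $\psi$ that is bounded together with its derivatives,
\begin{equation}\label{eq:comm}
\|[L^{x_0},\psi]U\|_{Y,\la}\le C\|\nabla\psi\|_{C^2}[U]_\la .
\end{equation}
\end{prop}
\begin{proof}
Let $x_0\in\Gamma_0$. The problem is invariant under Euclidean isometries, so we may take $O=\II$. Compose all functions with $\Phi$, and call the resulting operator on $\R^N_+$ again $L^{x_0}$. Then $\pa_{x_i}$ becomes $\sum_la_{il}\pa_l$, the normal becomes a vector field $n(y)$, and the Laplace--Beltrami operator becomes
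\[
\sum_{i,l<N}\mathfrak g^{-1/2}\pa_i(\mathfrak g^{1/2}g^{il}\pa_l\,\cdot\,),\qquad g_{il}=\pa_i\Phi\cdot\pa_l\Phi,\quad\mathfrak g=\det(g_{il}).
\]
All these coefficients are smooth functions of $\nabla\Psi$, and so are defined on all of $\R^N$. Each differs from its flat value by a function of size $C\delta$ in $L_\infty$ and of size $C_\delta$ in $H^2_r$. The coefficients $\gamma_1,\gamma_3$ differ from their values at $x_0$ in the same way, with $H^1_s$ in place of $H^2_r$.

Let $L^0$ be the operator of Section 3 with coefficients $\gamma_1(x_0),\gamma_3(x_0)$. Extend $h$ to $H$ by a linear operator that is bounded from $W^{k-1/q}_q(\R^N_0)$ to $H^k_q(\R^N_+)$ for $k=2,3$. Below, $b$ denotes a small coefficient as above, and $c$ denotes a constant plus such a coefficient. Up to bounded factors $\zeta$ and further factors $c$, the three components of $(L^{x_0}-L^0)U$ are sums of terms of the forms
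\begin{enumerate}
\item $\la bu$, \ $b\,\pa(c\,\pa u)$, \ $\pa(b\,\pa u)$;
\item $b\,\pa u$, \ $b\,\pa(c\,\pa H)$, \ $\pa(b\,\pa H)$, \ $H$, \ $((\vartheta_0m)\circ\Phi)H$;
\item $bu$.
\end{enumerate}
The coefficients in (3), and those in the second order terms in $H$, are purely geometric. So Lemma \ref{lem:prod} applies to them with $k=2$, and to all others with $k=1$. For example,
\[
\|b\,\pa(c\,\pa H)\|_{H^1_q}\le C\delta\|c\,\pa H\|_{H^2_q}+C_\delta\|c\,\pa H\|_{H^1_q}\le C\delta\|H\|_{H^3_q}+C_\delta\|H\|_{H^2_q}.
\]
In this way the norms of (1) in $L_q$, of (2) in $H^1_q$ and of (3) in $H^2_q$ are at most
\[
C\delta\big(\|\la u\|_{L_q}+\|u\|_{H^2_q}+\|H\|_{H^3_q}\big)+C_\delta\big(\|u\|_{H^1_q}+\|H\|_{H^2_q}\big).
\]
The $L_q$ norm of $\la^{1/2}$ times (2) is at most $C\delta\|\la^{1/2}u\|_{H^1_q}+C_\delta\|\la^{1/2}H\|_{H^2_q}$. By Remark \ref{rem:R} these bounds hold for tuples. With \eqref{eq:low} we obtain
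\[
\|(L^{x_0}-L^0)U\|_{Y,\la}\le\big(C\delta+C_\delta\la_1^{-1/2}\big)\|U\|_{E,\la},
\]
where $C$ is independent of $\delta$. Choose $\delta$ small and then $\la_1$ large. Corollary \ref{cor:flat} and a Neumann series prove the first assertion.

Now $\delta$ is fixed. Let $e$ denote a first derivative of $\psi\circ\Phi$. By Lemma \ref{lem:chart}, it is a multiplier of $H^k_q$, $k\le2$, of norm at most $C\|\nabla\psi\|_{C^2}$. Up to factors $c$ and $\zeta$, the first component of the commutator consists of terms $e\,\pa u$ and $\pa(ceu)$. The second consists of terms $eu$, $e\,\pa H$ and $\pa(ceH)$, the last with geometric $c$. The third vanishes. This proves \eqref{eq:comm}.

For $x_0\notin\Gamma_0$ only the first component is present. It requires only multipliers of $H^1_q$, so the same proof applies.
\end{proof}

\section{Full model problem in the general domain}
\subsection{Localization}\label{ss:aux}
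Write $L=L_{\la,\zeta}$. With $\varrho$ as in Proposition \ref{prop:bent}, let $R=\varrho/(6N)$, $\chi_j=\chi^R_j$, $\wt\chi_j=\wt\chi^R_j$ and $B^j=B_{3NR}(Rj)$. We keep the indices for which $B^j$ meets $\Omega$. If $B^j$ meets $\pa\Omega$, choose $x_j\in B^j\cap\pa\Omega$; otherwise put $x_j=Rj$. Then $B^j\subset B_\varrho(x_j)$, so $\Omega^{x_j}$ and $L_j:=L^{x_j}$ coincide with $\Omega$ and $L$ in $B^j$.

Let $\|\cdot\|$ be $\|\cdot\|_{E,\la}$ or $\|\cdot\|_{Y,\la}$. For functions supported in $\supp\wt\chi_j$, its versions over $\Omega$ and over $\Omega^{x_j}$ are uniformly equivalent. If $\supp W_j\subset\supp\chi_j$, then
\begin{equation}\label{eq:sum}
\sum_j\big(\|\chi_jW\|^q+\|\wt\chi_jW\|^q\big)\le C\|W\|^q,\qquad\Big\|\sum_jW_j\Big\|^q\le C\sum_j\|W_j\|^q.
\end{equation}
For Sobolev norms these facts follow from the finite overlap of the $B^j$. For the boundary norms, apply them to extensions, multiplied by cut-off functions supported in $B^j$. Remark \ref{rem:R}(1) gives them for tuples.

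Summing the local bounds of Section 4, we see that $L:\ell_pE_q\to\ell_pY_q$ is bounded for all $p$, and that $\gamma_1^{\pm1},\gamma_2$ are multipliers of $H^1_q(\Omega)$. Let $n_j$ be the extended normal of the chart at $x_j$. Then $\sum_{x_j\in\Gamma_0}\chi_j^2n_j$ is the extension of $n$ announced in Section 2. The commutator $[L,\psi]$ does not depend on $\la$. So for fixed $\zeta\in\Sigma$, applying \eqref{eq:comm} to each $\chi_j^2U$ gives
\begin{equation}\label{eq:comm2}
\|[L,\psi]U\|_{\ell_pY_q}\le C\|\nabla\psi\|_{C^2}\|U\|_{\ell_pE_q}.
\end{equation}

\subsection{Construction of a parametrix}
\begin{proof}[Proof of Theorem \ref{thm:large}]
Put $P\CF=\sum_j\chi_jL_j^{-1}(\chi_j\CF)$. Proposition \ref{prop:bent} and \eqref{eq:sum} give $\|P\CF\|_{E,\la}\le C\|\CF\|_{Y,\la}$. Since $\sum\chi_j^2=1$,
\begin{equation}\label{eq:para}
LP=I+\sum_j[L_j,\chi_j]L_j^{-1}\chi_j,\qquad PL=I-\sum_j\chi_jL_j^{-1}[L_j,\chi_j]\wt\chi_j .
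\end{equation}
By \eqref{eq:low}, \eqref{eq:comm} and \eqref{eq:sum}, the two sums have operator norms at most $C\la_1^{-1/2}$ with respect to $\|\cdot\|_{Y,\la}$ and $\|\cdot\|_{E,\la}$. For large $\la_1$, both $LP$ and $PL$ are invertible. Hence $L$ is bijective, and $\|U\|_{E,\la}\le2\|PLU\|_{E,\la}\le C\|LU\|_{Y,\la}$.
\end{proof}

\subsection{Independence of the exponents}
We now use the same parametrix on a large scale.

\begin{lemm}\label{lem:p}
Let $\la\in\C$ and $\zeta\in\Sigma$. If $L_{\la,\zeta}:\ell_pE_q\to\ell_pY_q$ is bijective for one $p=p_0\in[1,\infty]$, then it is bijective for every $p\in[1,\infty]$.
\end{lemm}
\begin{proof}
Let $L^{-1}$ be the inverse for $p_0$, and let $\|\cdot\|_0$ be the norm of $\ell_{p_0}E_q$ or $\ell_{p_0}Y_q$. For $R\ge1$,
\[
|W|_R:=\big\|(\|\chi^R_jW\|_0)_j\big\|_{\ell_p}
\]
is an equivalent norm on $\ell_pE_q$ or $\ell_pY_q$. The functions $\chi^R_j,\wt\chi^R_j$ are multipliers for $\|\cdot\|_0$ uniformly in $R\ge1$, and the overlap of their supports does not depend on $R$. Hence, with $C$ independent of $R$,
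\[
\big\|(\|\wt\chi^R_jW\|_0)_j\big\|_{\ell_p}\le C|W|_R,\qquad\Big|\sum_jW_j\Big|_R\le C\big\|(\|W_j\|_0)_j\big\|_{\ell_p}\quad\text{if }\supp W_j\subset\supp\chi^R_j.
\]
So the locally finite sum $P=\sum_j\chi^R_jL^{-1}\chi^R_j$ is bounded from $\ell_pY_q$ to $\ell_pE_q$. It satisfies \eqref{eq:para} with $L_j=L$ and the present cut-off functions. By \eqref{eq:comm2}, $\|[L,\chi_j^R]W\|_0\le CR^{-1}\|W\|_0$. Thus $LP-I$ and $PL-I$ have norms at most $C/R$ with respect to $|\cdot|_R$. For large $R$, both $LP$ and $PL$ are invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ind}]
By Lemma \ref{lem:p} we may fix $p$. It suffices to compare admissible exponents $q_1<q_2$ with $1/q_1-1/q_2<1/N$. By case (II) of Theorem \ref{thm:large} and Lemma \ref{lem:p}, there is $\kappa>0$ such that $M=L_{\kappa,1/\la}$ is bijective from $Z_i:=\ell_pE_{q_i}$ to $\ell_pY_{q_i}$ for $i=1,2$. Since $Z_2\subset Z_1$, the two inverses are consistent. We have
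\begin{equation}\label{eq:J}
L_\la=M+(\la-\kappa)J,\qquad J(u,h)=(\gamma_1u,0,h).
\end{equation}
The embeddings $H^2_{q_1}\subset L_{q_2}$ and $H^3_{q_1}\subset H^2_{q_2}$ show that $JZ_1\subset\ell_pY_{q_2}$. So $S=(\la-\kappa)M^{-1}J$ maps $Z_1$ into $Z_2$, and $L_\la=M(I+S)$.

If $(I+S)U\in Z_2$ with $U\in Z_1$, then $U\in Z_2$. Hence $I+S$ has the same kernel in both spaces, and surjectivity on $Z_1$ implies surjectivity on $Z_2$. Conversely, suppose that $I+S$ is surjective on $Z_2$, and let $W\in Z_1$. Solve $(I+S)U=-SW$ in $Z_2$. Then $(I+S)(W+U)=W$.
\end{proof}

\section{Location of the exceptional set}
In this section $q=\min\{2,r\}$. This exponent is admissible and satisfies $0\le1/q-1/2<1/N$. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the norms of $L_2(\Omega)$ and $H^1_2(\Omega)$, and $|\CF|$ for $\|\CF\|_{\ell_2Y_q}$.

\subsection{Some auxiliary results}
Let $\theta=\min\{1,\operatorname{dist}(\cdot,\pa\Omega)\}$.

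\begin{lemm}\label{lem:korn}
For all $\mu,\nu>0$ there are $c,C>0$ such that, for $v\in V$,
\begin{gather}
\fa(v)\ge c\|v\|_1^2-C\|v\|^2,\qquad\fb(v)\ge-C\|v\|\,\|v\|_1,\label{eq:gar}\\
\|v\|_1^2\le C\big(\|\DD(v)\|^2+\|\theta v\|^2\big).\label{eq:korn}
\end{gather}
\end{lemm}
\begin{proof}
First let $\Omega=\R^N_+$ and $v\in H^1_2(\R^N_+)^N$, and take the Fourier transform in $x'$. We have $e\cdot\widehat{\DD(v)}e=0$ whenever $e$ is orthogonal to $(\xi',0)$ and $e_N$. So the trace of $\widehat{\DD(v)}$ is the sum of two diagonal entries in an orthonormal basis, which gives $\|\di v\|^2\le\frac12\|\DD(v)\|^2$. Korn's inequality in the half space now yields
\[
\fa(v)\ge\tfrac12\min\{\mu,\nu\}\|\DD(v)\|^2\ge c\|\nabla v\|^2 .
\]
In general, a chart of Lemma \ref{lem:chart} changes $\fa$ by at most $C\delta\|\nabla v\|^2$. For small $\delta$ we therefore have $\fa(\chi_jv)\ge c\|\nabla(\chi_jv)\|^2$. Summing over $j$ gives the first inequality, because $\sum_j\fa(\chi_jv)=\fa(v)+O(\|v\|\|v\|_1)$, and likewise for the gradients. The bound for $\fb$ follows from $\|v\|^2_{L_2(\Gamma_0)}\le C\|v\|\|v\|_1$.

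Integration in $y_N$ in the graph coordinates gives $\int_{\{\theta<t\}}|v|^2\le Ct\|v\|_1^2$ for small $t$. So $\|v\|^2\le Ct\|v\|_1^2+t^{-2}\|\theta v\|^2$. Together with \eqref{eq:gar} and $\fa(v)\le C\|\DD(v)\|^2$, this proves \eqref{eq:korn}.
\end{proof}

Let $\la\in\Sigma$, and suppose that
\begin{equation}\label{eq:k0}
U=(u,h)\in\ell_2E_q,\qquad L_\la U=\CF=(f,g,0).
\end{equation}
Locally $H^{k+1}_q\subset H^k_2$ and $H^1_2\subset L_{q'}$. Hence $u\in H^1_2(\Omega)^N$ and $u_n=\la h\in H^1_2(\Gamma_0)$, with norms at most $C_\la\|U\|_{\ell_2E_q}$. In particular $u\in V$.

The same embeddings show that the product of a function in $\ell_2H^1_q$ and a function in $H^1_2$ lies in $H^1_1(\Omega)$. Also $H^1_2(\Gamma_0)\subset L_{q'}(\Gamma_0)$. So Green's formulas on $\Omega$ and $\Gamma_0$ apply, first for compactly supported $v\in V$, and then for all $v\in V$ by cutting off. They give
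\begin{equation}\label{eq:weak}
\fp_\la(u,v)=\la\Big(\int_\Omega f\cdot\bar v+\int_{\Gamma_0}g\cdot\bar v\Big),\qquad|\fp_\la(u,v)|\le C|\la|\,|\CF|\,\|v\|_1\qquad(v\in V).
\end{equation}
Call $\la$ \emph{good} if \eqref{eq:k0} implies $\|u\|_1\le C_\la|\CF|$.

\begin{lemm}\label{lem:good}
Let $\mathcal G\subset\Sigma$ be a connected set of good points that contains all large real numbers. Then $\mathcal G\cap\FS=\emptyset$.
\end{lemm}
\begin{proof}
Let $\la\in\mathcal G$. By \eqref{eq:J}, $\|U\|_{\ell_2E_q}\le C_\la(|L_\la U|+|JU|)$. Interpolation for $h$ in the charts and H\"older's inequality give, for every $\delta>0$,
\[
|JU|\le\delta\|U\|_{\ell_2E_q}+C_\delta\big(\|u\|+\|h\|_{L_2(\Gamma_0)}\big).
\]
Under \eqref{eq:k0} we have $h=u_n/\la$, so the bracket is at most $C_\la\|u\|_1\le C_\la|\CF|$. Therefore
\begin{equation}\label{eq:below}
\|U\|_{\ell_2E_q}\le C_\la|L_\la U|.
\end{equation}
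If the third component $k$ of $L_\la U$ is not zero, extend it boundedly to $\wt k\in\ell_2H^2_q(\Omega)$. Then $U+(\wt kn,0)$ satisfies \eqref{eq:k0}. Hence \eqref{eq:below} holds on all of $\ell_2E_q$.

By the method of continuity, the points where $L_\la:\ell_2E_q\to\ell_2Y_q$ is bijective form an open and closed subset of $\mathcal G$. By Theorem \ref{thm:ind} this subset is $\mathcal G\setminus\FS$, and by Theorem \ref{thm:large} it is not empty.
\end{proof}

\subsection{Proof of Theorem \ref{thm:loc}}
\emph{Part (1).} By \eqref{eq:gar}, for $t>0$,
\begin{equation}\label{eq:pt}
\fp_t(v)\ge ct\|v\|_1^2+(ct^2-Ct)\|v\|^2-C\|v\|\,\|v\|_1 .
\end{equation}
So $\omega_*<\infty$. Letting $t\downarrow\omega_*$ shows that $\fp_{\omega_*}\ge0$ on $V$.

Since $0\in\FS$, we may assume $\omega_*>0$. Choose $t_k\to\omega_*$ and $v_k\in V$ with $\|v_k\|=1$ and $\fp_{t_k}(v_k)<0$. By \eqref{eq:pt}, $\|v_k\|_1$ is bounded. Thus
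\[
0\le\fp_{\omega_*}(v_k)\le\fp_{\omega_*}(v_k)-\fp_{t_k}(v_k)\to0 .
\]
Suppose that $\omega_*\notin\FS$. By Theorem \ref{thm:ind}, there is a bounded sequence $(u_k,h_k)$ in $\ell_2E_q$ with $L_{\omega_*}(u_k,h_k)=(v_k,0,0)$. Then $\fp_{\omega_*}(u_k)$ is bounded. By \eqref{eq:weak} and the Cauchy--Schwarz inequality,
\[
\omega_*^2=|\fp_{\omega_*}(u_k,v_k)|^2\le\fp_{\omega_*}(u_k)\,\fp_{\omega_*}(v_k)\to0,
\]
which is a contradiction.

\smallskip
\emph{Part (2).} We have
\begin{equation}\label{eq:bulk}
\fa(v)=\tfrac\mu2\big\|\DD(v)-\tfrac2N\di v\,\II\big\|^2+\nu_b\|\di v\|^2\ge0 .
\end{equation}
It follows that $\omega_*=0$ if and only if $\fb\ge0$. By \eqref{eq:gar}, it also follows that
\[
\mathfrak e_t(v):=t\|\gamma_1^{1/2}v\|^2+\fa(v)\ge c_t\|v\|_1^2\qquad\text{for every }t>0.
\]
Assume \eqref{eq:k0}. Defining $\mathfrak e_t$ by the same formula for all real $t$, we have
\begin{equation}\label{eq:im}
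\Im\fp_\la(u)=(\Im\la)\,\mathfrak e_{2\Re\la}(u).
\end{equation}
For real $\la>\omega_*$ we have
\[
\fp_\la(u)\ge\fp_\la(u)-\fp_{\omega_*}(u)=(\la-\omega_*)\,\mathfrak e_{\la+\omega_*}(u).
\]
By \eqref{eq:weak}, every point of the connected set $\mathcal G_0=\{\Re\la>0\}\setminus(0,\omega_*]$ is therefore good. Lemma \ref{lem:good} gives the claim.

\smallskip
\emph{Part (3).} Fix $\la_1$ with $\Sigma_{\pi/4,\la_1}\cap\FS=\emptyset$. Points of $\FS$ with $|\la|\ge\la_1$ then satisfy $\Re\la\le-|\la|/\sqrt2$. For $c_0>0$ let
\[
\mathcal G_1=\{\la\notin\R:|\la|\le\la_1,\ -c_0|\la|^4\le\Re\la\le0\}.
\]
The set $\mathcal G_0\cup\mathcal G_1$ is connected, as one sees by moving along circles centred at $0$. By Lemma \ref{lem:good}, it suffices to show that $\mathcal G_1$ consists of good points when $c_0$ is small.

Assume \eqref{eq:k0} with $\la\in\mathcal G_1$. Below, $C$ is independent of $\la$ and $c_0$. Since $\nu_b>0$, \eqref{eq:bulk} gives $\fa(u)\ge c\|\DD(u)\|^2$. By \eqref{eq:im} and \eqref{eq:weak},
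\begin{equation}\label{eq:D}
\|\DD(u)\|^2\le Cc_0|\la|^4\|u\|_1^2+C_\la|\CF|\,\|u\|_1 .
\end{equation}
Next take $v=\theta^2u$ in \eqref{eq:weak}. Its trace vanishes, so the surface term of $\fb$ drops out. We obtain
\[
\|\theta u\|^2\le C|\la|^{-2}\|\DD(u)\|\,\|u\|_1+C_\la|\CF|\,\|u\|_1 .
\]
Also $\|\DD(u)\|^2\le C|\la|^{-2}\|\DD(u)\|\|u\|_1$, because $|\la|\le\la_1$. So \eqref{eq:korn} and \eqref{eq:D} yield
\[
\|u\|_1\le C|\la|^{-2}\|\DD(u)\|+C_\la|\CF|\le C\sqrt{c_0}\,\|u\|_1+C_\la\big(|\CF|^{1/2}\|u\|_1^{1/2}+|\CF|\big).
\]
If $C\sqrt{c_0}\le1/2$, then $\|u\|_1\le C_\la|\CF|$. This completes the proof.\qed

\section{Optimality}
\subsection{Proof of Theorem \ref{thm:nec}}
Let $p=\min\{r,s\}$, so that $N/2<p<q$. Both $E_q$ and $E_p$ are contained in $\ell_qE_p$, where $L_\la$ is injective by Theorem \ref{thm:ind}. So the solutions in the hypothesis coincide with the solutions in $\FZ_p$. Smooth compactly supported data are dense in $X_p$. Hence these solutions form a dense subspace $\mathcal D$ of $\FZ_p$, and $\mathcal D\subset\FZ_q$.

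Let $x_0\in\Gamma_0$. The map $(\eta,u,h)\mapsto u(x_0)$ is continuous from $\FZ_p$ onto $\C^N$, so it also maps $\mathcal D$ onto $\C^N$. Choose elements of $\mathcal D$ with $u^{(i)}(x_0)=e_i$. On $\Gamma_0$ they satisfy
\[
u^{(i)}\cdot n=\la h^{(i)}-K^{(i)}\qquad(i=1,\dots,N).
\]
Since $q>N/2$, the space $H^2_q$ is an algebra, and locally it contains the reciprocals of its nonvanishing elements. By Cramer's rule, $n$ is the trace of an $H^2_q$ function near $x_0$. In the graph coordinates $\pa_j\phi=-n_j/n_N$. So $\pa_j\phi(y')=w_j(y',\phi(y'))$ with $w_j\in H^2_q$ near $x_0$. Differentiation gives
\[
\pa_i\pa_j\phi(y')=(\pa_iw_j+w_i\,\pa_Nw_j)(y',\phi(y')).
\]
The function in brackets is in $H^1_q$, by Lemma \ref{lem:prod} with $r=q$. Its trace on a $C^1$ graph is in $W^{1-1/q}_q$. Thus $\phi\in W^{3-1/q}_q$ near $0$.

Now let $r>N$, so that $p>N$, and let $x_0\in\overline\Omega$. The map $(\eta,u,h)\mapsto(\eta(x_0),\di u(x_0))$ is continuous from $\FZ_p$ onto $\C^2$. For $x_0\in\Gamma_1$, surjectivity is seen by cutting off $u=(\Phi^{-1})_N\,n(x_0)$. So some element of $\mathcal D$ has $\eta(x_0)=\di u(x_0)=1$. The momentum equation gives $\gamma_2\eta\in H^1_q$. Hence $\gamma_1=(d-\la\eta)/\di u$ and $\gamma_2=(\gamma_2\eta)/\eta$ are in $H^1_q$ near $x_0$.

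If $x_0\in\Gamma_1$, then $\pa_ju+\pa_j\phi\,\pa_Nu=0$ on the graph for $j<N$. Since $\nabla u(x_0)\neq0$, we have $\pa_Nu_i(x_0)\ne0$ for some $i$. So $\pa_j\phi$ is locally the trace of $-\pa_ju_i/\pa_Nu_i\in H^1_q$, and $\phi\in W^{2-1/q}_q$ near $0$.\qed

\subsection{Examples}\label{ss:ex}
In all three examples $\Gamma_1=\emptyset$.

\subsubsection*{The power $4$ cannot be lowered}
We use the classical sinuous waves of a fluid sheet. Let $\Omega=\R^{N-1}\times(-1,1)$, $\mu=\nu=\sigma=\gamma_1=\gamma_2=1$ and $m=0$. For small $k>0$ and small $\la\neq0$, put $A^2=k^2+\la^2/(1+2\la)$, $B^2=k^2+\la$, and
\begin{gather*}
\varphi=(\la+2k^2)e^{ikx_1}\frac{\sinh Ax_N}{A\cosh A},\qquad\psi=-2ik\,e^{ikx_1}\frac{\cosh Bx_N}{\cosh B},\\
u=\nabla\varphi+\pa_N\psi\,e_1-\pa_1\psi\,e_N,\qquad h=\pm e^{ikx_1}\ \text{ on }x_N=\pm1 .
\end{gather*}
Then $\la\varphi=(2+1/\la)\Delta\varphi$ and $\la\psi=\Delta\psi$, so the interior equation holds. On $x_N=\pm1$ the tangential stress vanishes and $u_N=\la e^{ikx_1}$. So $L_\la(u,h)=0$ reduces to the normal stress condition
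\[
(\la+2k^2)^2\frac{\tanh A}{A}-4k^2B\tanh B+k^2=0 .
\]
Put $\la=kw$, use $(\la+2k^2)^2-4k^2B^2=\la^2$, and divide by $k^2$. The result is analytic near $(k,w)=(0,i)$ and reads
\[
w^2+1+\tfrac13k^2w^2(3-w^2)+O(k^3)=0 .
\]
The implicit function theorem gives a root $\la(k)=ik-\frac23ik^3+O(k^4)$. The corresponding $(u,h)$ is a nonzero element of $\ell_\infty E_q$, so $\la(k)\in\FS$ by Theorem \ref{thm:ind}. Since $|\Re\la(k)|\le C|\la(k)|^4$, Theorem \ref{thm:loc}(3) fails if $4$ is replaced by a smaller power.

\subsubsection*{Theorem \ref{thm:loc}(3) fails for $\nu_b=0$}
Let $N\ge3$, $\nu_b=0$ and $\Omega=B_1(0)$, and let $m\ge0$ be constant. Put
\[
w=2+|x|^2,\quad\kappa=\frac{3\sigma(m+N-1)}{2N},\quad\gamma_1=w^{-2},\quad\gamma_2=\kappa w,\quad u=we_1-2x_1x=w^2\nabla\frac{x_1}{w}.
\]
Then $\DD(u)=-4x_1\II$, $\di u=-2Nx_1$ and $\BS(u)=0$. On the sphere, $u\cdot n=x_1$ and $-\Delta_{\Gamma_0}x_1=(N-1)x_1$. Therefore $L_\la(u,x_1/\la)=0$ for $\la=\pm i\sqrt{2N\kappa}$.

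\subsubsection*{Theorem \ref{thm:loc}(2) fails for $\nu_b<0$}
Let $\nu_b<0$, $\Omega=B_R(0)$ and $\gamma_1=\gamma_2=1$, and let $m\ge0$ be constant. For $v=x$,
\[
\fp_t(v)\le|\Omega|\,\big(t^2R^2+tN^2\nu_b+N^2+N\sigma mR\big).
\]
This is negative for $t=2/|\nu_b|$ and small $R$. So $\omega_*>0$ although $\fb\ge0$, and the semigroup grows exponentially.

\end{document}
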